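\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\biex}{biex}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Minimum $H$-decompositions of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  For a $k$-uniform hypergraph $H$, let $\phi_H(n)$ be the least number of
  parts that suffices to partition the edges of any $n$-vertex $k$-uniform
  hypergraph into copies of $H$ and single edges. We show that for every $H$
  there is $\gamma>0$ with
  $\phi_H(n)=\max\{\pi(H),1/e(H)\}\binom nk+O(n^{k-\gamma})$, where $\pi(H)$
  is the Tur\'an density. For graphs this asymptotic formula is due to
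  Pikhurko and Sousa. If $\pi(H)>1/e(H)$ and $H$ is not within one edge of
  being $k$-partite, then $\phi_H(n)$ and $\ex(n,H)$ have the same error
  exponent, which extends work of Allen, B\"ottcher and Person. If
  $\pi(H)>1/e(H)$ and $H$ is degree-stable with unique optimal part ratios,
  as the Fano plane is, then $\phi_H(n)=\ex(n,H)$ for all large $n$. This
  extends a theorem of \"Ozkahya and Person. The first two results need no
  information about the extremal $H$-free hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ and $H$ be $k$-uniform hypergraphs, or \emph{$k$-graphs}, with
$k\ge2$. An \emph{$H$-decomposition} of $G$ is a partition of $E(G)$ in which
each part is a single edge or the edge set of a copy of $H$. We write
$\phi_H(G)$ for the least number of parts in such a partition, and $\phi_H(n)$
for the maximum of $\phi_H(G)$ over $n$-vertex $k$-graphs. Throughout, $H$ has
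at least two edges and no isolated vertices. As usual, $\ex(n,H)$ is the
largest size of an $H$-free $k$-graph on $n$ vertices, and
$\pi(H)=\lim_{n\to\infty}\ex(n,H)/\binom nk$.

For graphs the subject begins with the identity $\phi_H(n)=\ex(n,H)$, proved
for the triangle by Erd\H{o}s, Goodman and P\'osa~\cite{EGP} and for larger
cliques by Bollob\'as~\cite{Bol}. Pikhurko and Sousa found the asymptotics for
all graphs.

\begin{theorem}[\cite{PS}]\label{thm:PS}
  Let $H$ be a graph. Then $\phi_H(n)=\ex(n,H)+o(n^2)$ if $\chi(H)\ge3$, and
  $\phi_H(n)=\binom n2/e(H)+o(n^2)$ if $H$ is bipartite.
\end{theorem}

They suggested that in the first case there is eventually no error at all.

\begin{conjecture}[\cite{PS}]\label{conj:PS}
  If $H$ is a graph with $\chi(H)\ge3$, then $\phi_H(n)=\ex(n,H)$ for all
  sufficiently large $n$.
\end{conjecture}

\"Ozkahya and Person~\cite{OP} confirmed this for edge-critical graphs, those
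whose chromatic number drops when a suitable edge is deleted. Some other
families, such as the $(k,r)$-fans~\cite{HQL}, have been treated since. For
general $H$ with $\chi(H)=r\ge3$, Allen, B\"ottcher and Person~\cite{ABP}
proved that $\phi_H(n)=\ex(n,K_r)+\Theta(\biex(n,H))$, where $\biex(n,H)$ is
the Tur\'an number of the decomposition family of $H$. In particular the error
in Theorem~\ref{thm:PS} is $O(n^{2-\gamma})$ for some $\gamma>0$.

The question for hypergraphs is also old. Erd\H{o}s and Sauer (see~\cite{Erd81})
conjectured that $\phi_H(n)=\ex(n,H)$ when $H$ is the complete $k$-graph on
$k+1$ vertices, and Sousa~\cite{Sou} studied $k$-graphs $H$ with two edges. The
graph proofs do not carry over. They rest on the fact that large near-extremal
graphs resemble the Tur\'an graph, whereas for most hypergraphs not even
$\pi(H)$ is known.

Our main result determines $\phi_H(n)$ asymptotically in terms of $\pi(H)$ for
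every hypergraph, with a polynomial saving in the error term.

\begin{theorem}\label{thm:main}
  For every $k$-graph $H$ there is $\gamma>0$ such that
  \[
    \phi_H(n)=\max\Big\{\pi(H),\frac1{e(H)}\Big\}\binom nk+O(n^{k-\gamma}).
  \]
\end{theorem}

So $\phi_H(n)\sim\ex(n,H)$ if and only if $\pi(H)\ge1/e(H)$. For graphs this
condition says that $H$ is not bipartite. For $k\ge3$ it is stronger than not
being $k$-partite. For example, $F_5=\{123,124,345\}$ has Tur\'an density
$2/9$~\cite{FF}, while $\phi_{F_5}(n)\sim\frac13\binom n3$.

Above the threshold we can say much more: the decomposition density on $n$
vertices lies between two Tur\'an densities on $\Theta(n)$ vertices.

\begin{theorem}\label{thm:error}
  Let $H$ be a $k$-graph with $\pi(H)>1/e(H)$ such that $H-e$ is not
  $k$-partite for any edge $e$. Then there is $c>0$ such that for all large
  $n$ and $m=\lfloor cn\rfloor$,
  \[
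    \frac{\ex(n,H)}{\binom nk}\le\frac{\phi_H(n)}{\binom nk}
    \le\frac{\ex(m,H)}{\binom mk}.
  \]
  In particular, for each $\alpha\ge0$ we have
  $\phi_H(n)=\pi(H)\binom nk+O(n^\alpha)$ if and only if
  $\ex(n,H)=\pi(H)\binom nk+O(n^\alpha)$.
\end{theorem}

For non-bipartite graphs that are not edge-critical, this and Simonovits'
estimate $\ex(n,H)=\ex(n,K_r)+O(\biex(n,H)+n)$~\cite{Sim} give the upper bound
of~\cite{ABP} up to an additive $O(n)$.

Theorem~\ref{thm:error} also applies to complete $k$-graphs $H$ on more than
$k\ge3$ vertices. Indeed, every pair of vertices is still covered in $H-e$.
Moreover, the $k$-sets that meet a fixed half of the vertices in an odd number
of points and are not contained in it show that $\pi(H)\ge3/8>1/e(H)$. Blowing
up the vertices of an $H$-free $k$-graph keeps it $H$-free, so
$\ex(n,H)\le\pi(H)n^k/k!$. Hence $\phi_H(n)=\ex(n,H)+O(n^{k-1})$, an
approximate form of the Erd\H{o}s--Sauer conjecture.

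Our last result is exact, and needs a definition. A \emph{pattern} $P$ is a
family of $k$-element multisets on $[\ell]=\{1,\dots,\ell\}$. The
\emph{blow-up} of $P$ with (possibly empty) parts $V_1,\dots,V_\ell$ consists
of the $k$-sets $e$ for which some $A\in P$ contains each $i$ with
multiplicity $A(i)=|e\cap V_i|$. Let $\lambda$ be the maximum of
\[
  \Lambda(y)=\sum_{A\in P}\prod_{i=1}^\ell\frac{y_i^{A(i)}}{A(i)!}
\]
over the simplex $\{y\ge0:\sum y_i=1\}$. We call $H$ \emph{uniquely
degree-stable} if there are a pattern $P$ and $\eps>0$ with the following
properties.
\begin{enumerate}[label=(D\arabic*)]
  \item\label{D1} All blow-ups of $P$ are $H$-free, and $\pi(H)=k!\lambda$.
  \item\label{D2} For large $n$, every $H$-free $k$-graph on $n$ vertices with
    minimum degree at least $(\pi(H)-\eps)\binom{n-1}{k-1}$ is contained in a
    blow-up of $P$.
  \item\label{D3} $\Lambda$ has a unique maximiser $x$ on the simplex, and all
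    $x_i$ are positive.
\end{enumerate}
The first two conditions are the usual degree-stability of~\cite{LMR,HLZ}.

\begin{theorem}\label{thm:exact}
  Let $H$ be uniquely degree-stable with $\pi(H)>1/e(H)$. Then
  $\phi_H(n)=\ex(n,H)$ for all large $n$, and the maximum is attained only by
  $H$-free $k$-graphs.
\end{theorem}

The Fano plane satisfies the hypotheses with $P=\{112,122\}$~\cite{FS,KS05}.
Thus every large $3$-graph on $n$ vertices splits into at most
$\binom n3-\binom{\lfloor n/2\rfloor}3-\binom{\lceil n/2\rceil}3$ Fano planes
and single edges. Edge-critical graphs with $\chi\ge3$ are uniquely
degree-stable, with $P$ a complete graph, so Theorem~\ref{thm:exact} contains
the theorem of~\cite{OP}. The $k$-uniform expansions of edge-critical graphs
with $\chi=\ell+1>k$ are also uniquely degree-stable, with $P$ the complete
$k$-graph on $[\ell]$; see~\cite[Table~1]{HLZ}. (The expansion adds $k-2$
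private vertices to each edge.) For $k=3$ they all satisfy
$\pi(H)\ge2/9>1/e(H)$, so $\phi_H(n)=\ex(n,H)$ for large $n$. By contrast, the
$4$-uniform expansion of $K_5$ has $\pi(H)=3/32<1/10$, and the identity fails
for it by Theorem~\ref{thm:main}.

We do not decide Conjecture~\ref{conj:PS} for graphs that are not
edge-critical, nor the exact Erd\H{o}s--Sauer conjecture. We do show that
their fractional versions hold for every $n$ (Lemma~\ref{lem:frac}).

\section{Outline of the proofs and auxiliary lemmas}

The lower bounds are immediate. An $H$-free $k$-graph can only be split into
single edges, and the complete $k$-graph needs at least $\binom nk/e(H)$
parts. Moreover $\ex(n,H)/\binom nk$ is non-increasing~\cite{KNS}, so
$\ex(n,H)\ge\pi(H)\binom nk$.

For the upper bounds we first solve the fractional problem exactly
(Lemma~\ref{lem:frac}). The edge-deletion step there comes from Krivelevich's
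proof of a fractional form of Tuza's conjecture~\cite{Kri}. A fractional
packing can be converted into an integral one by the regularity
method~\cite{HR,RSST}, but this loses $o(n^k)$ copies. Instead we solve the
fractional problem on a random set of $m$ vertices and average. The resulting
fractional packing puts little weight on any pair of edges, so the nibble
rounds it with a small \emph{relative} loss (Lemma~\ref{lem:round}). This
rounding principle is due to Kahn~\cite{Kahn}, and averaging fractional
solutions over subsets has been used before, for instance
in~\cite{KS04,AFHRRS}. With $m$ about $\sqrt n$, and a bound on the rate of
convergence to $\pi(H)$ (Lemma~\ref{lem:rate}), we obtain
Theorem~\ref{thm:main}.

For Theorems~\ref{thm:error} and~\ref{thm:exact} the rounding loss has to
disappear. The main step is a description of the $k$-graphs for which the
fractional bound is nearly tight (Lemma~\ref{lem:tight}). Under either set of
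hypotheses it improves the fractional bound by a constant factor
(Lemma~\ref{lem:slack}), which pays for the rounding already when $m=cn$.
Finally, for Theorem~\ref{thm:exact} we choose the random set so that it
induces an exactly extremal blow-up. Then nothing is lost in sampling either.

\subsection{Notation}

We fix $H$ and put $h=e(H)$, $\pi=\pi(H)$ and $\pi_m=\ex(m,H)/\binom mk$, so
that $\pi_m\ge\pi$ for $m\ge k$. Constants may depend on $H$. A $k$-graph with
two edges is $k$-partite and has Tur\'an density zero, so $\pi>1/h$ implies
$h\ge3$.

A \emph{copy} is a copy of $H$, viewed as a set of edges. Let $\nu(G)$ be the
maximum number of edge-disjoint copies in $G$, and $\tau(G)$ the minimum number
of edges meeting all copies. For $G$ on $m$ vertices,
\[
  \phi_H(G)=e(G)-(h-1)\nu(G)\qquad\text{and}\qquad e(G)-\tau(G)\le\ex(m,H).
\]
A \emph{fractional packing} gives non-negative weights to the copies so that
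the \emph{load} of each edge, the total weight of the copies containing it, is
at most $1$. A \emph{fractional cover} is a function $w\colon E(G)\to[0,\infty)$
with total at least $1$ on each copy. We write $w(A)=\sum_{e\in A}w(e)$. By
duality, the maximum weight of a fractional packing equals the minimum weight
of a fractional cover. We denote this value by $\nu^*(G)$.

\subsection{Auxiliary lemmas}

We shall use the following observation twice.

\begin{fact}\label{fact:keep}
  If $G$ has $m\ge k$ vertices and all its copies lie in $A\subseteq E(G)$,
  then $\tau(G)\le(1-\pi_m)|A|$.
\end{fact}

\begin{proof}
  Place an extremal $H$-free $k$-graph on $V(G)$ by a uniformly random
  bijection, and delete the edges of $A$ that it does not contain. This
  destroys all copies and deletes $(1-\pi_m)|A|$ edges on average.
\end{proof}

Our first lemma solves the fractional decomposition problem. The bound in its
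first assertion is attained by an extremal $H$-free $k$-graph or, when
$m\ge v(H)$, by the complete $k$-graph.

\begin{lemma}\label{lem:frac}
  Every $k$-graph $G$ on $m\ge k$ vertices satisfies
  \[
    e(G)-(h-1)\nu^*(G)\le\max\{\pi_m,1/h\}\binom mk .
  \]
  If $\pi\ge1/h$, then also $\tau(G)\le(h-1)\nu^*(G)$.
\end{lemma}

\begin{proof}
  If an optimal fractional cover gives some edge weight at least $1/(h-1)$,
  delete that edge. This lowers $\nu^*$ by at least $1/(h-1)$. Repeat for as
  long as possible, and let $G'$ be the result. The number $s$ of deleted edges
  satisfies
  \begin{equation}\label{eq:deleted}
    s\le(h-1)\big(\nu^*(G)-\nu^*(G')\big).
  \end{equation}

  In an optimal fractional cover of $G'$, any $h-1$ edges have total weight
  less than $1$. So every edge lying in a copy has positive weight. By
  complementary slackness, all these edges have load $1$ in an optimal
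  fractional packing. Hence their number is $e_1=h\nu^*(G')$. With
  $e_0=e(G')-e_1$, inequality~\eqref{eq:deleted} gives
  \[
    e(G)-(h-1)\nu^*(G)\le e(G')-(h-1)\nu^*(G')=e_0+e_1/h .
  \]
  By Fact~\ref{fact:keep} we have $\tau(G')\le(1-\pi_m)e_1$, and therefore
  $e_0+\pi_me_1\le\pi_m\binom mk$. If $\pi_m\ge1/h$, the first assertion
  follows at once. Otherwise
  \[
    e_0+e_1/h\le\pi_m\binom mk+(1/h-\pi_m)e_1\le\frac1h\binom mk .
  \]
  Finally, if $\pi\ge1/h$, then $\tau(G')\le(1-1/h)e_1=(h-1)\nu^*(G')$.
  Adding~\eqref{eq:deleted} gives the second assertion.
\end{proof}

For rounding we use a theorem of Molloy and Reed~\cite{MR}. For each $j$ there
is a constant $c_j$ such that the following holds whenever $D/C$ is large in
terms of $j$. A $j$-uniform hypergraph with degrees at most $D$ and pair
codegrees at most $C$ has chromatic index at most
\begin{equation}\label{eq:MR}
  \big(1+c_j(D/C)^{-1/j}\log^4(D/C)\big)D .
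\end{equation}

\begin{lemma}\label{lem:round}
  Let $\beta=1/(h+2)$. There is $q_0>0$ such that the following holds for all
  $0<q\le q_0$ and $p>0$. Let $G$ be a $k$-graph and $S$ a random subset of
  $V(G)$ such that
  \[
    \PP(e\subseteq S)\le p\qquad\text{and}\qquad\PP(e\cup f\subseteq S)\le qp
  \]
  for all edges $e$ and all edges $f\ne e$ of $G$. Then
  $\nu(G)\ge(1-q^\beta)\,\EE\,\nu^*(G[S])/p$.
\end{lemma}

\begin{proof}
  For each $S$ choose an optimal fractional packing $z_S$ of $G[S]$, extended
  by zero to the other copies in $G$. Put $z=\EE z_S/p$. Then $z$ is a
  fractional packing of $G$ of weight $|z|=\EE\,\nu^*(G[S])/p$. The copies
  containing two given distinct edges have total weight at most $q$.

  Let $D$ be a large integer. Build an $(h+1)$-uniform hypergraph by taking
  each copy $Q\subseteq E(G)$ exactly $\lfloor Dz(Q)\rfloor$ times, adding a
  new private vertex each time. Its degrees are at most $D$ and its pair
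  codegrees are at most $qD$. If $q_0$ is small enough, then by~\eqref{eq:MR}
  its chromatic index is at most $(1+q^\beta)D$. Each colour class yields
  edge-disjoint copies in $G$, so
  \[
    \nu(G)\ge\frac{\sum_Q\lfloor Dz(Q)\rfloor}{(1+q^\beta)D}.
  \]
  As $D\to\infty$, the right-hand side tends to
  $|z|/(1+q^\beta)\ge(1-q^\beta)|z|$.
\end{proof}

If $G$ has $n$ vertices and $S$ is a uniformly random $m$-set, where
$k\le m\le q_0n$, then the conditions of Lemma~\ref{lem:round} hold with
\begin{equation}\label{eq:uniform}
  p=\binom mk\Big/\binom nk\qquad\text{and any}\qquad q\in[m/n,q_0].
\end{equation}

The next lemma is a standard supersaturation estimate. We include the proof
for completeness.

\begin{lemma}\label{lem:rate}
  There is $\gamma'>0$ such that $\pi_n=\pi+O(n^{-\gamma'})$.
\end{lemma}

\begin{proof}
  Let $v=v(H)$ and $\gamma_0=v^{1-v}$, and let $G$ be $H$-free on $n$ vertices.
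  Let $F$ be a $k$-graph on $j\le v$ vertices that admits a homomorphism from
  $H$. The homomorphisms $F\to G$ form a $j$-partite $j$-graph whose parts are
  copies of $V(G)$. It has no complete $j$-partite subgraph with parts of size
  $v$, since in such a subgraph we could pick distinct images for the vertices
  of $H$ and so embed $H$ in $G$. By a theorem of Erd\H{o}s~\cite{Erd64}, there
  are thus $O(n^{j-\gamma_0})$ homomorphisms $F\to G$.

  Choose $u_1,\dots,u_s\in V(G)$ independently and uniformly. Let $R$ be the
  $k$-graph on $[s]$ in which a $k$-set $I$ is an edge when
  $\{u_i:i\in I\}\in E(G)$. By a union bound over the maps $V(H)\to[s]$, there
  is a homomorphism $H\to R$ with probability $O(s^vn^{-\gamma_0})$. If there
  is none, then replacing each vertex of $R$ by $t$ clones gives an $H$-free
  $k$-graph for every $t$, and so $e(R)\le\pi s^k/k!$. Hence
  \[
    \frac{k!\,e(G)}{n^k}=\frac{\EE\,e(R)}{\binom sk}
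    \le\pi+O\big(1/s+s^vn^{-\gamma_0}\big).
  \]
  Now take $\gamma'=\gamma_0/(v+1)$ and $s=\lfloor n^{\gamma'}\rfloor$.
\end{proof}

We turn to the case of near-equality in the second assertion of
Lemma~\ref{lem:frac}. It can occur only if, after a few edges are deleted,
each copy has all but at most one of its edges in a set of size about
$(h-1)\nu^*$.

\begin{lemma}\label{lem:tight}
  Suppose that $\pi>1/h$. For every $\eta>0$ there is $\delta>0$ such that the
  following holds. If $W=\nu^*(G)$ and $\tau(G)>(h-1-\delta)W$, then there are
  disjoint sets $Y,T\subseteq E(G)$ with
  \[
    |Y|\le\eta W\qquad\text{and}\qquad|T|\le(h-1+\eta)W
  \]
  such that every copy in $G-Y$ has at least $h-1$ edges in $T$.
\end{lemma}

\begin{proof}
  Let $J$ be an integer so large that $\xi=5h^2/J$ satisfies
  \begin{equation}\label{eq:xi}
    \Big(2+\frac{2h}{h\pi-1}\Big)\xi\le\eta .
  \end{equation}
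  Put $a=1/(h-1)$ and $\zeta_j=2^{-j}a/h$ for $j\in[J]$, and let
  $\delta=\zeta_J/J$. Let $w$ be an optimal fractional cover of $G$.

  We first choose a scale at which little weight lies just below $a$. For
  $\zeta>0$ define
  \[
    L(\zeta)=(h-1)\sum_{e:\;a-\zeta\le w(e)<a}\big(a-w(e)\big).
  \]
  By summing a geometric series, each edge contributes at most $2(h-1)$ to
  $\sum_jL(\zeta_j)/\zeta_j$. Only edges of weight at least $a/2$ contribute,
  and there are at most $2(h-1)W$ of them. So the sum is at most $4h^2W$, and
  for some $\zeta\in\{\zeta_1,\dots,\zeta_J\}$ we have
  \begin{equation}\label{eq:scale}
    L(\zeta)+\delta W\le\xi\zeta W .
  \end{equation}
  Fix this $\zeta$ and partition $E(G)$ into
  \begin{align*}
    B&=\{e:w(e)\ge a+\zeta\}, & T&=\{e:a-\zeta\le w(e)<a+\zeta\},\\
    M&=\{e:\zeta\le w(e)<a-\zeta\}, & Z&=\{e:w(e)<\zeta\}.
  \end{align*}

  Let $Y=B\cup M$. A copy avoiding $B$ cannot have two edges in $Z$, since its
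  weight would be less than $2\zeta+(h-2)(a+\zeta)\le1$. So each copy in $G-Y$
  has at least $h-1$ edges in $T$. Also
  \begin{equation}\label{eq:BT}
    |T|\le(h-1)w(T)+L(\zeta)\qquad\text{and}\qquad
    |B|\le(h-1)\big(w(B)-\zeta|B|\big).
  \end{equation}
  The first inequality and~\eqref{eq:scale} give the required bound on $|T|$.
  It remains to bound $|Y|$.

  Let $G'=G-(B\cup T)$ and $W'=\nu^*(G')$. A copy in $G'$ with an edge in $Z$
  would have weight less than $\zeta+(h-1)(a-\zeta)\le1$. So all copies in $G'$
  lie in $M$, and $\sigma=w(M)-W'$ is non-negative. By~\eqref{eq:BT},
  \[
    \tau(G)\le|B|+|T|+\tau(G')
    \le(h-1)\big(W-W'-\sigma-\zeta|B|\big)+L(\zeta)+\tau(G').
  \]
  Using the hypothesis on $\tau(G)$ and~\eqref{eq:scale}, we obtain
  \[
    (h-1)\zeta|B|+(h-1)\sigma+\big((h-1)W'-\tau(G')\big)\le\xi\zeta W .
  \]
  All three terms on the left are non-negative, the last by
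  Lemma~\ref{lem:frac}. Hence
  \begin{equation}\label{eq:three}
    |B|\le\xi W,\qquad\sigma\le\xi\zeta W,\qquad(h-1)W'-\tau(G')\le\xi W .
  \end{equation}

  Take an optimal fractional packing of $G'$, and let $\rho(e)$ be the load of
  $e\in M$. Then $\sum_{e\in M}\rho(e)=hW'$. Since each copy has $w$-weight at
  least $1$, we also have $\sum_{e\in M}w(e)\rho(e)\ge W'$. Therefore
  \[
    \zeta\big(|M|-hW'\big)\le\sum_{e\in M}w(e)\big(1-\rho(e)\big)\le\sigma ,
  \]
  and so $|M|\le hW'+\xi W$. Fact~\ref{fact:keep} now gives
  $\tau(G')\le(1-\pi)hW'+\xi W$. Together with~\eqref{eq:three} this yields
  $(h\pi-1)W'\le2\xi W$. Thus
  \[
    |Y|\le2\xi W+hW'\le\Big(2+\frac{2h}{h\pi-1}\Big)\xi W\le\eta W
  \]
  by~\eqref{eq:xi}.
\end{proof}

Suppose now that $H$ is uniquely degree-stable, with pattern $P$. Call an
$n$-vertex $k$-graph \emph{dense} if its minimum degree is at least
$(\pi-\eps)\binom{n-1}{k-1}$. By~\ref{D3}, deleting any index from $P$ lowers
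$\lambda$; that is, $P$ is minimal. For a minimal pattern, Hou, Liu and
Zhao~\cite[Section~1.4]{HLZ} proved that a large $n$-vertex $k$-graph of
minimum degree at least $(k\lambda-\eps_P)n^{k-1}$, with $\eps_P>0$ a suitable
constant, has at most one homomorphism to $P$ up to automorphisms of $P$.
Decreasing $\eps$ if necessary, we may therefore assume the following.
\begin{enumerate}[label=(D\arabic*),start=4]
  \item\label{D4} Every large dense $H$-free $k$-graph is contained in exactly
    one blow-up of $P$ on its vertex set.
\end{enumerate}
The next lemma records the usual consequences of deleting vertices of small
degree.

\begin{lemma}\label{lem:clean}
  If $H$ is uniquely degree-stable, then there is $C\ge1$ such that the
  following hold for large $n$.
  \begin{enumerate}[label=(\alph*)]
    \item\label{clean:a} Some $n$-vertex blow-up of $P$ has $\ex(n,H)$ edges.
    \item\label{clean:b} If $G$ is $H$-free with $n$ vertices and at least
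      $\ex(n,H)-t$ edges, where $0\le t\le n^k/(3C)$, then there is
      $X\subseteq V(G)$ with $|X|n^{k-1}\le Ct$ such that $G-X$ is dense.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $b(n)$ be the largest size of an $n$-vertex blow-up. By averaging,
  $b(n)/\binom nk$ is non-increasing, and by~\ref{D1} its limit is $\pi$. Take
  a largest blow-up on $n-1$ vertices and add a vertex to the part of a vertex
  of maximum degree. This shows that, for large $n$,
  \begin{equation}\label{eq:increment}
    b(n)-b(n-1)\ge\frac{k\,b(n-1)}{n-1}\ge\pi\binom{n-2}{k-1}
    \ge\Big(\pi-\frac\eps2\Big)\binom{n-1}{k-1}.
  \end{equation}
  Let $d(n)=\ex(n,H)-b(n)\ge0$, and consider an extremal $H$-free $k$-graph on
  $n$ vertices. If it is dense, then $d(n)=0$ by~\ref{D2}. Otherwise, deleting
  a vertex of minimum degree and using~\eqref{eq:increment} gives
  $d(n)<d(n-1)$. Since $d$ takes non-negative integer values, it is eventually
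  zero. This proves~\ref{clean:a}.

  For~\ref{clean:b}, delete vertices of minimum degree one at a time while the
  current $k$-graph is not dense. By~\ref{clean:a} and~\eqref{eq:increment},
  after $s\le n/2$ deletions the number of remaining edges is at least
  \[
    \ex(n-s,H)-t+\frac\eps2\sum_{i=n-s+1}^n\binom{i-1}{k-1}.
  \]
  The remainder is $H$-free, so $sn^{k-1}\le Ct$ for a suitable constant $C$.
  In particular $s\le n/3$, so the process stops before $n/2$ vertices are
  deleted.
\end{proof}

We can now improve the factor $h-1$ in Lemma~\ref{lem:frac}.

\begin{lemma}\label{lem:slack}
  Let $H$ satisfy the hypotheses of Theorem~\ref{thm:error} or those of
  Theorem~\ref{thm:exact}. Then there is $\delta\in(0,1)$ such that for all
  large $m$ every $m$-vertex $k$-graph $G$ satisfies
  \[
    e(G)\le\ex(m,H)+(h-1-\delta)\nu^*(G).
  \]
\end{lemma}

\begin{proof}
  Let $\theta=k!/k^k$. In the setting of Theorem~\ref{thm:error} put
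  $\eta=\theta/2$. In the setting of Theorem~\ref{thm:exact} put
  $\eta=1/(9C)$, with $C$ from Lemma~\ref{lem:clean}. Take $\delta\le\eta$ as
  in Lemma~\ref{lem:tight}. Let $W=\nu^*(G)$ and suppose that
  \begin{equation}\label{eq:contra}
    e(G)>\ex(m,H)+(h-1-\delta)W .
  \end{equation}
  Then $\tau(G)>(h-1-\delta)W$, and Lemma~\ref{lem:tight} provides sets $Y$
  and $T$.

  Assume first that no $H-e$ is $k$-partite. Partition $V(G)$ into $k$ classes
  uniformly at random. Delete $Y$, and delete each edge of $T$ that does not
  meet all classes. A surviving copy would have $h-1$ edges forming a
  $k$-partite $k$-graph, so none survives. Taking expectations and using
  $h\ge3$,
  \[
    \tau(G)\le\eta W+(1-\theta)(h-1+\eta)W\le(h-1-\theta)W ,
  \]
  which is a contradiction.

  Now assume that $H$ is uniquely degree-stable. The $k$-graph
  $G_0=G-(Y\cup T)$ is $H$-free, and by~\eqref{eq:contra} it has at least
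  $\ex(m,H)-3\eta W$ edges. Since $W\le m^k$,
  Lemma~\ref{lem:clean}\ref{clean:b} applies with $t=3\eta W$. It gives a set
  $X$ with $|X|m^{k-1}\le W/3$ such that $G_0-X$ is dense. By~\ref{D4}, $G_0-X$
  lies in a unique blow-up $K$ on $V(G)\setminus X$.

  Let $e\in T$ avoid $X$. Every copy in $G-Y$ uses at least two edges of $T$,
  so $(G_0-X)+e$ is $H$-free. It is also dense, and so lies in a blow-up on
  $V(G)\setminus X$. This blow-up contains $G_0-X$, and hence equals $K$. Thus
  $e\in E(K)$. It follows that all edges of $G-Y$ avoiding $X$ belong to $K$,
  and so
  \[
    e(G)\le e(K)+|Y|+|X|m^{k-1}\le\ex(m,H)+W .
  \]
  As $h-1-\delta\ge1$, this contradicts~\eqref{eq:contra}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:error}
  and~\ref{thm:exact}}

It remains to prove the upper bounds. In all three proofs $G$ is a $k$-graph on
$n$ vertices, $n$ is large, and $N=\binom nk$.

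\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $m=\lfloor\sqrt n\rfloor$, $q=n^{-1/2}$ and $\mu=\max\{\pi_m,1/h\}$. Let
  $S$ be a uniformly random $m$-subset of $V(G)$, and let $p$ be as
  in~\eqref{eq:uniform}. By Lemma~\ref{lem:frac},
  \[
    (h-1)\,\EE\,\nu^*(G[S])\ge\EE\,e(G[S])-\mu\binom mk
    =p\big(e(G)-\mu N\big).
  \]
  Lemma~\ref{lem:round} gives $(h-1)\nu(G)\ge(1-q^\beta)(e(G)-\mu N)$, and so
  \[
    \phi_H(G)=e(G)-(h-1)\nu(G)\le\mu N+n^{-\beta/2}N .
  \]
  By Lemma~\ref{lem:rate} we have $\mu=\max\{\pi,1/h\}+O(n^{-\gamma'/2})$. The
  theorem follows with $\gamma=\min\{\beta,\gamma'\}/2$.
\end{proof}

The other two proofs use the same constants. Take $\delta$ from
Lemma~\ref{lem:slack}, and choose $c>0$ so small that $2c\le\min\{q_0,1\}$ and
\[
  \kappa:=\frac{\big(1-(2c)^\beta\big)(h-1)}{h-1-\delta}>1 .
\]
Let $m=\lfloor cn\rfloor$. If a random $m$-set $S$ satisfies the conditions of
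Lemma~\ref{lem:round} with $q=2c$ and some $p$, then Lemmas~\ref{lem:round}
and~\ref{lem:slack} give
\begin{equation}\label{eq:key}
  (h-1)\nu(G)\ge\frac\kappa p\big(\EE\,e(G[S])-\ex(m,H)\big).
\end{equation}
For a uniformly random $m$-set this becomes, by~\eqref{eq:uniform},
\begin{equation}\label{eq:keyuniform}
  (h-1)\nu(G)\ge\kappa\big(e(G)-\pi_mN\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
  If $e(G)\le\pi_mN$, then $\phi_H(G)\le\pi_mN$ trivially. Otherwise
  \eqref{eq:keyuniform} gives $(h-1)\nu(G)\ge e(G)-\pi_mN$, and again
  $\phi_H(G)\le\pi_mN$. This proves the upper bound. Consequently
  \[
    0\le\ex(n,H)-\pi N\le\phi_H(n)-\pi N
    \le\frac{N}{\binom mk}\Big(\ex(m,H)-\pi\binom mk\Big).
  \]
  Since $N/\binom mk$ is bounded, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
  It suffices to show that, for large $n$, every $G$ with
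  $\phi_H(G)\ge\ex(n,H)$ is $H$-free. Suppose that there is a sequence of
  counterexamples with $n\to\infty$. All asymptotic notation below refers to
  this sequence. Writing $\nu=\nu(G)$, we have
  \begin{equation}\label{eq:excess}
    \nu\ge1\qquad\text{and}\qquad e(G)\ge\ex(n,H)+(h-1)\nu .
  \end{equation}

  \smallskip\noindent\textbf{Step 1.} We find a blow-up that differs from $G$
  in $O(\nu)$ edges. Since $\pi_m-\pi_n\to0$,
  inequalities~\eqref{eq:keyuniform} and~\eqref{eq:excess} give
  $\nu\ge\kappa\nu-o(n^k)$. Hence $\nu=o(n^k)$.

  Remove the edges of $\nu$ edge-disjoint copies from $G$. The remainder $G_0$
  is $H$-free, and has at least $\ex(n,H)-\nu$ edges by~\eqref{eq:excess}. By
  Lemma~\ref{lem:clean}\ref{clean:b} and~\ref{D2}, there is a set $X$ with
  $|X|n^{k-1}\le C\nu$ such that $G_0-X$ lies in a blow-up of $P$. Add $X$ to
  its first part. This gives a blow-up $K$ on $V(G)$, with parts
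  $V_1,\dots,V_\ell$ say. Since $e(K)\le\ex(n,H)\le e(G)$,
  \begin{equation}\label{eq:edit}
    |E(K)\setminus E(G)|\le|E(G)\setminus E(K)|\le(h+C)\nu .
  \end{equation}
  In particular $e(K)=(\pi+o(1))N$. We also have
  $e(K)=\Lambda(|V_1|,\dots,|V_\ell|)+O(n^{k-1})$. So~\ref{D1}, \ref{D3} and
  compactness of the simplex give $|V_i|=(x_i+o(1))n$ for each $i$.

  \smallskip\noindent\textbf{Step 2.} We sample within the parts of $K$. By
  Lemma~\ref{lem:clean}\ref{clean:a} there is an $m$-vertex blow-up with
  exactly $\ex(m,H)$ edges. As in Step~1, its part sizes satisfy
  $m_i=(x_i+o(1))m$. Since $x_i>0$, we get $m_i/|V_i|=c+o(1)$. Choose a
  uniformly random $m_i$-subset of each $V_i$, independently, and let $S$ be
  their union. Then $K[S]$ always has exactly $\ex(m,H)$ edges.

  Any given set of $j\le2k$ vertices lies in $S$ with probability
  $(1+o(1))c^j$, uniformly over such sets. Thus the conditions of
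  Lemma~\ref{lem:round} hold with $q=2c$ and some $p=(1+o(1))c^k$. Moreover,
  by~\eqref{eq:edit} and~\eqref{eq:excess},
  \begin{align*}
    \EE\,e(G[S])-\ex(m,H)
    &=\sum_{e\in E(G)\setminus E(K)}\PP(e\subseteq S)
      -\sum_{e\in E(K)\setminus E(G)}\PP(e\subseteq S)\\
    &=c^k\big(e(G)-e(K)\big)+o(\nu)\\
    &\ge c^k\big(h-1-o(1)\big)\nu .
  \end{align*}
  Substituting this into~\eqref{eq:key} yields $\nu\ge(\kappa-o(1))\nu$. This
  is impossible for large $n$, because $\kappa>1$ and $\nu\ge1$.
\end{proof}

\end{document}
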